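\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Coulomb's law between the atom and the laboratory}\\[1ex]
\large\textbf{Hidden sector bounds from spectroscopy and calculable capacitors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Coulomb's law is accurately tested over centimetres and inside atoms, but only poorly at micrometre distances. We show that existing data close much of this gap. Spectroscopy and atomic recoil give the fine structure constant at the Bohr radius, whereas a calculable capacitor compared with the quantum Hall resistance gives its long distance value. Their agreement limits the kinetic mixing of a hidden photon to $\chi<2.6\times10^{-4}$ for masses between 1~meV and 100~eV. Below 0.1~eV this is stronger than earlier tests of Coulomb's law, by up to a factor 16 in $\chi$ and 250 in the strength of the Yukawa term. We then prove that a combination of ordinary and muonic hydrogen transitions, free of the Rydberg constant and the proton radius, is shifted in the same direction by hidden states of any mass. Together these results show that a hidden sector coupled through the photon, with an arbitrary spectrum between 1~meV and 1~MeV, changes the Coulomb potential by less than one part in $10^{7}$. For minicharged particles lighter than 30~eV we find $\epsilon<1.9\times10^{-5}$, five times below the Lamb shift bound.
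\end{abstract}

\section{Introduction}

Tests of the inverse square law are among the oldest null experiments in physics, and they remain useful in the search for light new particles. A hidden photon~\cite{Okun,Holdom} with mass $m_{\gamma'}$ and kinetic mixing $\chi$ changes the potential between two unit charges to
\begin{equation}
V(r)=\frac{\alpha_0}{r}\left(1+\chi^2e^{-m_{\gamma'}r}\right).
\label{yukawa}
\end{equation}
Since the particle is virtual, it need not travel anywhere or decay in any particular way. Jaeckel and Roy~\cite{JR} stressed this advantage, and obtained $\chi\lesssim10^{-5}$ at keV masses from hydrogen. Related bounds were derived in~\cite{Karshenboim,Endo,Jones}. The present standard is a simultaneous fit of new physics and fundamental constants~\cite{Delaunay}, recently updated~\cite{DKS} to include the $2s-6p$ measurement of~\cite{Maisenbacher}.

Atomic bounds weaken as $1/m_{\gamma'}$ once the range exceeds the size of the atom. Cavendish experiments~\cite{Williams,BartlettLogl} fail once it is much shorter than the distance between their shells. This leaves a poorly tested window from about 1~meV to 1~eV, or 0.2~mm to 0.2~$\mu$m. Kroff and Malta~\cite{KroffMalta} addressed it with atomic force microscopy and the Plimpton--Lawton experiment, and proposed new force measurements to cover it.

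Our main observation is that no experiment \emph{at} these distances is needed. It is enough to measure the coupling on both sides of the window. The long distance value has been measured to $2\times10^{-8}$ in electrical metrology, and we show that it is insensitive to a Yukawa term in the window.

Comparing values of $\alpha$ from different scales is not a new idea. It is the method of Karshenboim~\cite{Karshenboim}, who also remarked that the less accurate determinations of $\alpha$ add nothing in the range above 1~eV which he considered. At lower masses the situation is different. We know of no earlier derivation of the capacitor bound, although we could not consult the full text of the early surveys~\cite{BartlettLogl,Kloor}.

Our second aim is to remove the assumption of a single mediator. Spectral representations of fifth forces were advocated in~\cite{Banks}, and models with many hidden photons were studied in~\cite{KK,Monath}. A limit on one Yukawa term does not automatically apply to such models, because different masses can shift a combination of frequencies in opposite directions. We prove that this does not happen for the most precise combination available.

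For a minimal, long lived hidden photon, solar and light-shining-through-walls bounds are much stronger in the meV--eV window than any test of Coulomb's law~\cite{CaputoEssig}. All claims of improvement below refer to tests of Coulomb's law.

In section~\ref{sec:hidden} we introduce the general form of the potential. In section~\ref{sec:method} we calculate how the measurements respond to it, and in section~\ref{sec:bounds} we derive the bounds. Section~\ref{sec:radius} deals with the remaining disagreement over the proton radius, and section~\ref{sec:concl} concludes. Minicharged particles are treated in App.~\ref{app:mcp}. Apps.~\ref{app:cap} and~\ref{app:pos} contain the longer calculations.

\section{Hidden sectors and the static potential}
\label{sec:hidden}

We use $\hbar=c=\varepsilon_0=1$ and consider hidden sectors that interact with ordinary matter only through the photon field $A_\mu$. Their leading effect is a correction to the photon propagator. By the K\"all\'en--Lehmann representation,
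\begin{equation}
V(r)=\frac{\alpha_0}{r}\left[1+\int d\rho(m)\,e^{-mr}\right],\qquad d\rho\geq0,
\label{spectral}
\end{equation}
where $\alpha_0=e^2/4\pi$ is the coupling at infinite distance. Standard model vacuum polarization is included in the usual theory and is not part of $\rho$. We work to first order in $\rho$. Three examples are of interest.
\begin{itemize}
\item A stable hidden photon has $d\rho=\chi^2\delta(m-m_{\gamma'})\,dm$. Several hidden photons give a sum of such terms.
\item An unstable hidden photon gives a broadened peak. The bounds below apply to the weight of the peak, whatever the decay products are.
\item A Dirac fermion of mass $m_\epsilon$ and charge $\epsilon e$ gives the Uehling density,
\begin{equation}
d\rho=\frac{2\alpha\epsilon^2}{3\pi}\,\sqrt{1-z}\,\Big(1+\frac z2\Big)\frac{dm}{m},\qquad z=\frac{4m_\epsilon^2}{m^2}\leq1 .
\label{uehling}
\end{equation}
\end{itemize}

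\section{Obtaining constraints from two length scales}
\label{sec:method}

As emphasised in~\cite{JR}, $\alpha_0$ is itself unknown, so every test needs at least two measurements. Our upper limits are the central value plus $2\sigma$. A negative central value is replaced by zero.

\subsection{The atomic value of $\alpha$}

Let $\mu$ be the reduced mass of hydrogen, and define
\begin{equation}
a^{-1}=\alpha\mu=3.727~{\rm keV},\qquad E_h=\alpha^2\mu=h\times6.576\times10^{15}~{\rm Hz},\qquad x=ma .
\end{equation}
First order perturbation theory gives $\delta E_{nl}=-E_h\int d\rho\;Y_{nl}(x)$, where $Y_{nl}=a\langle e^{-mr}/r\rangle_{nl}$. The Laplace transform of a squared Laguerre polynomial (formula 7.414.4 of~\cite{GR}) yields
\begin{equation}
Y_{nl}(x)=\frac{1}{n^2(1+t)^{2n}}\sum_{k=0}^{n-l-1}\binom{n-l-1}{k}\binom{n+l}{k}t^{2k},\qquad t=\frac{nx}{2}.
\label{Ynl}
\end{equation}
In particular,
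\begin{equation}
Y_{10}=\frac{4}{(2+x)^2},\qquad Y_{20}=\frac{1+2x^2}{4(1+x)^4}.
\end{equation}

Recoil experiments determine $\alpha$ from $\alpha^2=2R_\infty h/m_e$ (see also~\cite{Karshenboim,Endo}). The ratio $h/m_e$ follows from kinematics and mass ratios. At the $10^{-9}$ level $R_\infty$ is fixed by the $1s-2s$ interval alone, which becomes $E_h[\frac38+\int d\rho\,(Y_{10}-Y_{20})]$. The reported value is therefore
\begin{equation}
\alpha_{\rm at}=\alpha_0\Big[1+\int d\rho\,f_{\rm at}\Big],\qquad
f_{\rm at}=\tfrac43\,(Y_{10}-Y_{20})=1-3x^2+O(x^3).
\label{alphaat}
\end{equation}
The function $f_{\rm at}$ is positive for all $x$, and exceeds 0.997 for $m\leq100$~eV.

\subsection{The macroscopic value of $\alpha$}
\label{sec:cap}

A Thompson--Lampard capacitor~\cite{TL} consists of four long parallel electrodes, separated by narrow gaps and numbered 1 to 4 around the axis. For a symmetric arrangement the cross capacitance per unit length is
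\begin{equation}
-C_{13}=\frac{\ln2}{\pi},
\label{TL}
\end{equation}
\emph{independently of the size and shape of the cross section}. A guard electrode is moved along the axis by a distance $\Delta L$, and the change $\Delta C$ is measured. The charge distribution at the ends is merely translated, so end effects cancel. This remains true with the potential~\eqref{spectral}.

A chain of bridges then compares $\Delta C$ with the von Klitzing resistance $R_K$ at a known frequency $\omega$~\cite{Jeffery}. The result is the pure number $\omega R_K\Delta C$. Let us consider each ingredient in the presence of a hidden sector.
\begin{itemize}
\item \emph{Hall resistance.} Electrons couple only to $A_\mu$, so the gauge argument for quantization~\cite{Laughlin} is unchanged. Hence $R_K=2\pi/e^2=1/(2\alpha_0)$. The voltage here is a difference of the same electrochemical potential that is constant on each electrode.
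\item \emph{Transfer standards.} Intermediate capacitors and resistors are calibrated in one step and used in the next. Any change in their values drops out.
\item \emph{Length.} $\Delta L$ is measured by optical interferometry. Mixing adds a component of relative amplitude $O(\chi^2)$ to the light, and so a phase $O(\chi^2)$. The total phase is of order $10^6$, so the relative error is of order $10^{-6}\chi^2$.
\item \emph{Capacitance.} This is the only ingredient that needs a calculation.
\end{itemize}

Let $G_m=(-\nabla^2+m^2)^{-1}$. At fixed total charges, the charge density $\sigma$ on the conductors minimises the energy
\begin{equation}
\tfrac12\Big\langle\sigma,\Big(G_0+\int d\rho\;G_m\Big)\sigma\Big\rangle .
\end{equation}
The first order change of the minimum is obtained by inserting the unperturbed minimiser. This gives the change of the inverse capacitance matrix, and inverting it we find
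\begin{equation}
\delta C_{ij}=-\int d\rho\;\langle\sigma_i,G_m\sigma_j\rangle .
\label{dC}
\end{equation}
Here $\sigma_i$ is the ordinary surface charge when electrode $i$ is at unit potential and all others are grounded, so that $C_{ij}=\langle\sigma_i,G_0\sigma_j\rangle$. Since $0\leq G_m\leq G_0$ as quadratic forms, the expansion in $\rho$ is uniform in $m$. An analysis that assumes Eq.~\eqref{TL} thus reports
\begin{equation}
\alpha_{\rm cap}=\alpha_0\Big[1+\int d\rho\,f_{\rm cap}\Big],\qquad
f_{\rm cap}(m)=\frac{\langle\sigma_1,G_m\sigma_3\rangle}{C_{13}} .
\label{alphacap}
\end{equation}

Note the two limits.
\begin{itemize}
\item For $m\to0$ both $f_{\rm cap}$ and $f_{\rm at}$ tend to 1. The comparison then gives no bound, as it should for a redefinition of the charge.
\item If $1/m$ is small compared with the electrodes and gaps, $G_m$ acts on a surface charge as multiplication by $1/(2m)$. Then
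\begin{equation}
\delta C_{ij}=-\frac{\chi^2}{2m_{\gamma'}}\oint ds\;\sigma_i\sigma_j .
\label{recede}
\end{equation}
\end{itemize}

Eq.~\eqref{recede} has a simple meaning. By Hadamard's variational formula, thickening all conductors by $d$ changes $C_{ij}$ by $d\oint ds\,\sigma_i\sigma_j$. The hidden photon is therefore equivalent to \emph{removing a layer of thickness $\chi^2/(2m_{\gamma'})$ from every electrode}. But Eq.~\eqref{TL} does not depend on the cross section, so this term vanishes for $C_{13}$.

This conclusion does not require a perfect capacitor. Suppose that imperfections left a term of this kind with $|f_{\rm cap}|=0.01$ at $m=1$~meV. A change of 1~$\mu$m in the electrode radii would then change the capacitance by $10^{-4}$. That is thousands of times the uncertainty of instruments in which the radii do not enter the result. The same reasoning covers the five-electrode version of the capacitor.

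In App.~\ref{app:cap} we show that the next term is of order $(m\ell)^{-3}$, where $\ell$ is the distance over which the surface charges vary. We also solve Thompson and Lampard's original geometry exactly, and find that $f_{\rm cap}$ is exponentially small there. Real electrodes are centimetres in diameter, with gaps of millimetres. Even for $\ell=1$~mm we have $(m\ell)^{-3}<0.01$ at 1~meV. For the real instruments this is an estimate by power counting, so we allow a generous margin and use
\begin{equation}
f_{\rm at}-f_{\rm cap}\geq0.95\qquad{\rm for}\quad 1~{\rm meV}\leq m\leq100~{\rm eV}.
\label{margin}
\end{equation}
From 100~eV to 1~MeV the difference stays positive, because $f_{\rm at}>6\times10^{-5}$ while $f_{\rm cap}$ is negligible.

\subsection{Eliminating the Rydberg constant and the proton radius}
\label{sec:kernel}

At higher masses it is better to compare atomic transitions with each other. We take $r_p$ from the Lamb shift in muonic hydrogen and $R_\infty$ from the $1s-2s$ interval, and predict a $2s-nl$ interval. Let $\Delta_{nl}$ be the measured minus the predicted value, and write $\eta=1/n^2$.

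At leading order the ratio of the two intervals is $(1-4\eta)/3$. If $r_p$ were known, the hidden sector would give $\Delta_{nl}=-E_h\int d\rho\,K_{nl}$ with
\begin{equation}
K_{nl}=\frac{1-4\eta}{3}\,Y_{10}-\frac{4(1-\eta)}{3}\,Y_{20}+Y_{nl}.
\label{K}
\end{equation}
The finite size of the proton shifts a level by $E_h\,(r_p^2/6a^2)\,4\delta_{l0}/n^3$. If the true $r_p^2$ exceeds the assumed one by $\delta r^2$, this adds $E_hB_{nl}\,\delta r^2/(6a^2)$ to $\Delta_{nl}$, where
\begin{equation}
B_{nl}=b_n+\frac{4\delta_{l0}}{n^3},\qquad b_n=\frac{2-14\eta}{3}.
\end{equation}
The muonic radius is itself affected by the hidden sector~\cite{JR}. From $Y_{20}-Y_{21}=x^2/[2(1+x)^4]$, applied to the muonic atom, we get
\begin{equation}
\delta r^2=6a^2\int d\rho\;\frac{x^2}{(\kappa+x)^4},
\end{equation}
where $\kappa=185.9$ is the ratio of the two reduced masses. Altogether,
\begin{equation}
\Delta_{nl}=-E_h\int d\rho\;W_{nl}(x),\qquad W_{nl}=K_{nl}-\frac{B_{nl}\,x^2}{(\kappa+x)^4}.
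\label{W}
\end{equation}

This kernel contains terms of both signs, which cancel at small and at large $x$. Nevertheless it never changes sign. In App.~\ref{app:pos} we prove that
\begin{equation}
W_{nl}(x)>0\qquad\text{for all } x>0,\quad n\geq4,\quad 0\leq l<n,
\label{positive}
\end{equation}
and that for $l\geq1$
\begin{equation}
W_{nl}(x)\geq b_n\,x^2\left[\frac1{(1+x)^4}-\frac1{(\kappa+x)^4}\right].
\label{lower}
\end{equation}
One part of a hidden spectrum therefore cannot mask another.

Eq.~\eqref{W} neglects relativistic and radiative corrections to the hidden sector shifts, which are at most at the per cent level. They become important only when the two terms in $W_{nl}$ nearly cancel at large mass. At 10~MeV about a quarter of each term survives, so we use the kernel up to this mass. Heavier states act as a contact interaction, which is absorbed in $r_p$ at leading order, and we neglect them.

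\section{New bounds}
\label{sec:bounds}

\subsection{Calculable capacitors}

CODATA~\cite{CODATA14} lists five calculable capacitor measurements of $R_K$. They are given in the pre-2019 SI, where $\alpha_{\rm cap}^{-1}=2R_K/(\mu_0c)$ with $\mu_0$ fixed by definition.
\begin{center}
\begin{tabular}{ll}
\hline
Measurement & $R_K/\Omega$\\ \hline
NIST-97 & 25\,812.808\,31(62)\\
NMI-97 & 25\,812.8071(11)\\
NPL-88 & 25\,812.8092(14)\\
NIM-95 & 25\,812.8084(34)\\
LNE-01 & 25\,812.8081(14)\\ \hline
Weighted mean & 25\,812.808\,18(47)\\ \hline
\end{tabular}
\end{center}
The five values are consistent and give $\alpha_{\rm cap}^{-1}=137.036\,0030(25)$.

The recoil values are $\alpha_{\rm at}^{-1}=137.035\,999\,046(27)$ for caesium~\cite{Parker} and $137.035\,999\,206(11)$ for rubidium~\cite{Morel}. Their disagreement is only $10^{-9}$ in relative terms. We use caesium, which gives the slightly weaker bound. Eqs.~\eqref{alphaat} and~\eqref{alphacap} then give
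\begin{equation}
\int d\rho\,(f_{\rm at}-f_{\rm cap})=\frac{\alpha_{\rm at}}{\alpha_{\rm cap}}-1=(2.9\pm1.8)\times10^{-8},
\label{capsum}
\end{equation}
with an upper limit of $6.5\times10^{-8}$. Using Eq.~\eqref{margin} we obtain our main result,
\begin{equation}
\boxed{\;\chi^2<6.9\times10^{-8},\quad \chi<2.6\times10^{-4}\quad{\rm for}\quad1~{\rm meV}\leq m_{\gamma'}\leq100~{\rm eV}.\;}
\label{main}
\end{equation}
The NIST measurement alone gives $\chi<2.9\times10^{-4}$.

\subsection{Comparison with other tests of Coulomb's law}

Multi-shell Cavendish experiments are exponentially insensitive at these masses. Atomic force microscopy excludes only $\chi\gtrsim0.3$~\cite{KroffMalta}. Three other tests are relevant.
\begin{itemize}
\item \emph{Low lying hydrogen levels.} The $2s-6p$ interval, discussed below, gives $\chi<3.1\times10^{-4}\,{\rm eV}/m_{\gamma'}$ at small masses.

\item \emph{Circular Rydberg states.} Ref.~\cite{Karshenboim} uses a preliminary measurement of $R_\infty$ at $n\simeq28$~\cite{deVries}. Its original relative uncertainty of $2.1\times10^{-11}$ was tripled there. We keep the original value, which favours the earlier bound. By Eq.~\eqref{Ynl}, the $n\to n+1$ frequency changes relative to $1s-2s$ by approximately $-n^2(n+1)^2x^2\chi^2$. This gives $\chi<3.0\times10^{-5}\,{\rm eV}/m_{\gamma'}$.

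\item \emph{Plimpton--Lawton experiment.} At large masses, Eq.~(26) of~\cite{KroffMalta} reduces to $\chi^2<2m_{\gamma'}R\gamma$. Here $R=0.76$~m is the radius of the outer sphere and $\gamma=3.3\times10^{-10}$ is the voltage sensitivity.
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{lccccc}
\hline
$m_{\gamma'}$ & 1 meV & 3 meV & 10 meV & 30 meV & 100 meV\\ \hline
$2s-6p$ & 3100 & 1000 & 310 & 100 & 31\\
Circular states & 300 & 100 & 30 & 10 & 3.0\\
Plimpton--Lawton, thin wall & 16 & 28 & 50 & 87 & 160\\
\textbf{This work} & \textbf{2.6} & \textbf{2.6} & \textbf{2.6} & \textbf{2.6} & \textbf{2.6}\\ \hline
\end{tabular}
\caption{Upper limits on $\chi$ in units of $10^{-4}$, evaluated from the formulae in the text.}
\label{tab:compare}
\end{table}

Table~\ref{tab:compare} shows that Eq.~\eqref{main} is the strongest of these limits from 1~meV to 0.1~eV. The gain over the best competitor peaks near 7~meV, at a factor 16 in $\chi$.

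This understates the improvement, because the Plimpton--Lawton bound assumes a wall of zero thickness. For a wall of thickness $w$, the unperturbed charge sits at $r=R$. At unit voltage it produces the interior Yukawa potential
\begin{equation}
\chi^2\,\frac{e^{-m_{\gamma'}(R-r)}-e^{-m_{\gamma'}(R+r)}}{2m_{\gamma'}r}.
\end{equation}
The first order charges that keep the wall at constant potential are spherically symmetric, and so give no Coulomb field for $r<R-w$. The measured voltage is thus the drop of the Yukawa potential starting from $r=R-w$, not from $r=R$. The limit on $\chi^2$ is weakened by $e^{m_{\gamma'}w}$. For $w=0.5$~mm, say, this factor is already 2000 at 3~meV. We have not applied it in the table.

\subsection{Ordinary and muonic hydrogen}

The procedure of section~\ref{sec:kernel} was carried out within the standard model in~\cite{Maisenbacher}, with the result $\Delta_{61}/h=0.00(53)$~kHz. The new two-loop calculation of~\cite{B60} changes this to $+0.41(52)$~kHz. A hidden sector can only lower $\Delta_{61}$, so in either case we may take $-\Delta_{61}/h<1.06$~kHz. This gives
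\begin{equation}
\int d\rho\;W_{61}(x)<1.6\times10^{-13},
\label{sumrule}
\end{equation}
where
\begin{equation}
W_{61}=\frac{8}{27}Y_{10}-\frac{35}{27}Y_{20}
+\frac{1+28t^2+126t^4+140t^6+35t^8}{36\,(1+t)^{12}}
-\frac{29}{54}\frac{x^2}{(\kappa+x)^4},\qquad t=3x .
\end{equation}
For small masses $W_{61}\simeq\frac{137}{6}x^2$.

We can check the normalisation. A contact term that lowers the $1s$ level by 3.08~kHz should lower the predicted interval by $\frac14B_{61}\times3.08~{\rm kHz}=0.41$~kHz. This is the shift found in~\cite{B60}.

Some values of the kernel, and the corresponding limits on a single hidden photon, are as follows.
\begin{center}
\begin{tabular}{lcccccc}
\hline
$x$ & 0.01 & 0.1 & 0.4 & 1 & 10 & 100\\
$m$/keV & 0.037 & 0.37 & 1.5 & 3.7 & 37 & 373\\ \hline
$10^3\,W_{61}$ & 1.84 & 48.5 & 96.3 & 71.5 & 3.78 & 0.0508\\
$10^6\,\chi_{\rm max}$ & 9.4 & 1.8 & 1.3 & 1.5 & 6.5 & 56\\ \hline
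\end{tabular}
\end{center}
The best value is about ten times below that of~\cite{JR}. This gain comes from newer data, which are also used in~\cite{DKS}, and we claim no improvement on that fit for a single keV state. What is new is that Eq.~\eqref{sumrule} limits a sum of positive contributions from the whole spectrum.

\subsection{Arbitrary spectra}

Consider any $\rho$ supported between 1~meV and 1~MeV. By Eqs.~\eqref{margin} and~\eqref{capsum}, its weight below 100~eV is less than $6.9\times10^{-8}$.

The range from 100~eV to 1~MeV corresponds to $0.0268\leq x\leq268.3$. On this interval $x^2/(1+x)^4\geq1.36\times10^{-5}$ and $1-(1+x)^4/(\kappa+x)^4\geq0.876$. Eq.~\eqref{lower} then gives $W_{61}\geq6.4\times10^{-6}$, and Eq.~\eqref{sumrule} limits the weight in this range to $2.5\times10^{-8}$. Adding the two,
\begin{equation}
0\leq\frac{rV(r)}{\alpha_0}-1\leq\int d\rho<10^{-7}\qquad\text{for all } r .
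\label{total}
\end{equation}
Each input is a one-sided $2\sigma$ limit, so the combined confidence level is at least 95\%. For a set of hidden photons this means $\sum_i\chi_i^2<10^{-7}$, however many there are.

\section{The remaining proton radius discrepancy}
\label{sec:radius}

Ref.~\cite{JR} found that one hidden photon moves the radius from the hydrogen Lamb shift in the wrong direction to explain the muonic hydrogen anomaly. A related discrepancy persists today. The $2s-8d$ interval gives $r_p=0.8584(51)$~fm~\cite{Brandt}, while muonic hydrogen gives $0.84060(39)$~fm~\cite{Maisenbacher}.

Let $r_{nl}$ be the radius inferred from the $1s-2s$ and $2s-nl$ intervals, and $r_\mu$ the muonic one. From section~\ref{sec:kernel},
\begin{equation}
r_{nl}^2-r_\mu^2=-\frac{6a^2}{B_{nl}}\int d\rho\;W_{nl}\leq0\qquad(n\geq4).
\end{equation}
The $2s-8d$ result has the opposite sign. No hidden sector of the form~\eqref{spectral} with masses below 10~MeV can explain it, whatever its particle content. This does not exclude mediators that couple directly and differently to electrons and muons, such as the scalars of~\cite{Delaunay}.

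\section{Conclusions}
\label{sec:concl}

Calculable capacitors were built to realise the farad, but together with atomic data they also test Coulomb's law. At short range a hidden photon acts like a tiny uniform erosion of the electrodes, to which these instruments are insensitive by design. They therefore measure the long distance coupling. Comparison with the atomic value gives $\chi<2.6\times10^{-4}$ across the window between Cavendish experiments and spectroscopy. From 1~meV to 0.1~eV this is the strongest test of Coulomb's law known to us. It does not reach parameter space that is still open for the minimal hidden photon.

At higher masses, positivity of the hydrogen kernel turns the $2s-6p$ measurement into a limit on the entire hidden spectrum. The two results together give Eq.~\eqref{total}, which covers nine decades in mass.

The main bound is limited by capacitor measurements that are more than twenty years old. A null result at the $10^{-8}$ level, the stated goal of newer instruments~\cite{Gournay}, would give $\chi\lesssim1.5\times10^{-4}$.

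\appendix

\section{Minicharged particles}
\label{app:mcp}

Inserting Eq.~\eqref{uehling} into Eq.~\eqref{sumrule} gives
\begin{equation}
\frac{2\alpha\epsilon^2}{3\pi}\,J<1.6\times10^{-13},\qquad
J=\int_{x_0}^\infty\frac{dx}{x}\,u\,W_{61}(x),
\end{equation}
where $x_0=2m_\epsilon a$, $u=\sqrt{1-z}\,(1+z/2)$ and $z=x_0^2/x^2$.

Consider first $x_0\to0$. Integrating Eq.~\eqref{Ynl} term by term with Beta functions, we find for $1s$, $2s$ and $6p$
\begin{equation}
\int_\delta^\infty\frac{dx}{x}\,Y_{nl}=-\frac{1}{n^2}\Big[\ln\frac{n\delta}{2}+H_{n+l}\Big]+o(1),
\end{equation}
where $H_k$ is the harmonic number. The terms in $\ln\delta$ cancel in $K_{61}$. The muonic term contributes only $-B_{61}/(6\kappa^2)\simeq-3\times10^{-6}$, and masses above 10~MeV contribute less still. Hence
\begin{equation}
J(0)\simeq\frac{35}{72}-\frac{8}{27}(1-\ln2)-\frac1{36}\Big(\ln3+\frac{363}{140}\Big)=0.293 .
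\end{equation}

For finite mass we use two inequalities. First, $u\geq u^2=1-\frac34z^2-\frac14z^3\geq1-z^2$. Second, in atomic units $0\leq Y_{nl}-\eta+x\leq x^2\langle r\rangle_{nl}/2$, and the constant and linear terms cancel in $K_{61}$. With $\langle r\rangle_{10}=3/2$ and $\langle r\rangle_{61}=53$ this gives $W_{61}\leq27x^2$. It follows that
\begin{equation}
J(0)-J\leq27\int_0^{x_0}x\,dx+27x_0^4\int_{x_0}^\infty\frac{dx}{x^3}=27x_0^2 .
\end{equation}
For $m_\epsilon\leq30$~eV we thus have $J\geq0.285$, and
\begin{equation}
\epsilon<1.9\times10^{-5}.
\end{equation}

The Lamb shift bound is $\epsilon\lesssim10^{-4}$~\cite{Gluck}. It was not improved in~\cite{JR}, and it is still the atomic vacuum polarization bound cited in a recent review~\cite{MCPreview}. Cavendish experiments are stronger for masses below roughly a $\mu$eV~\cite{JaeckelMCP}. Stronger bounds that rely on producing real particles also exist.

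\section{Response of the cross capacitor}
\label{app:cap}

In the plane of the cross section, $G_m$ has the kernel $K_0(m|\mathbf r-\mathbf r'|)/2\pi$. In this appendix $I_n$ and $K_n$ are modified Bessel functions. The addition theorem
\begin{equation}
K_0\big(2y\,|\sin(\theta/2)|\big)=\sum_{n=-\infty}^{\infty}I_n(y)K_n(y)\,e^{in\theta}
\label{addition}
\end{equation}
shows that, on a circle of radius $b$, $G_m$ multiplies the $n$th Fourier mode by $b\,I_n(mb)K_n(mb)$.

\emph{Cylindrical bars.} For large $mb$,
\begin{equation}
b\,I_n(mb)K_n(mb)=\frac1{2m}\Big[1-\frac{4n^2-1}{8m^2b^2}+\dots\Big].
\end{equation}
Terms coupling different conductors are suppressed by $e^{-mg}$, where $g$ is the gap. Up to these terms,
\begin{equation}
C_{13}\,f_{\rm cap}=\frac1{2m}\Big(1+\frac1{8m^2b^2}\Big)\oint ds\,\sigma_1\sigma_3-\frac1{4m^3}\oint ds\,\sigma_1'\sigma_3'+O(m^{-5}),
\end{equation}
where a prime is a derivative along the surface. The first integral is the derivative of $C_{13}$ with respect to the thickness of the electrodes, which vanishes by Eq.~\eqref{TL}. The second gives the term of order $(m\ell)^{-3}$ quoted in section~\ref{sec:cap}.

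\emph{Split cylinder.} Take a thin circular shell of radius $b$, cut into four equal quadrants. With quadrant 1 at unit potential, the boundary potential has Fourier coefficients $v_n=\sin(n\pi/4)/(n\pi)$ for $n\neq0$. For quadrant 3 they are $(-1)^nv_n$. Counting both faces of the shell, the charge density has coefficients $2|n|v_n/b$. Using Eq.~\eqref{addition},
\begin{align}
\langle\sigma_1,G_m\sigma_3\rangle&=\frac8\pi\sum_{n}(-1)^n\sin^2\!\Big(\frac{n\pi}4\Big)\,I_n(mb)K_n(mb)\nonumber\\
&=-\frac4\pi\Big[K_0(\sqrt2\,mb)-K_0(2mb)\Big].
\end{align}
For $m\to0$ this tends to $-2\ln2/\pi$, which is Eq.~\eqref{TL} counted once for each face. Therefore
\begin{equation}
f_{\rm cap}=\frac{2}{\ln2}\Big[K_0(\sqrt2\,mb)-K_0(2mb)\Big].
\end{equation}
This equals 1 at $m=0$ and falls exponentially for $mb\gg1$. For $b=1$~cm and $m=1$~meV we have $mb\simeq50$.

\section{Positivity of the hydrogen kernel}
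\label{app:pos}

Let $n\geq4$, so that $\eta\leq1/16$, and put $D=(2+x)^2(1+x)^4$. Multiplying out Eq.~\eqref{K},
\begin{align}
3DK_{nl}={}&\Big[-12\eta+(12-60\eta)x+3DY_{nl}\Big]\nonumber\\
&+\Big[(15-87\eta)x^2+(8-56\eta)x^3+(2-14\eta)x^4\Big].
\label{expand}
\end{align}

\emph{The first bracket is non-negative.} Put $s=x/\eta$. Keeping only the $k=0$ term in Eq.~\eqref{Ynl} gives
\begin{equation}
Y_{nl}\geq\eta\,(1+nx/2)^{-2n}\geq\eta\,e^{-s}.
\end{equation}
Also $3D\geq12+60x$. The bracket is therefore at least
\begin{equation}
12\eta\Big[\varphi(s)-5\eta\,s\,(1-e^{-s})\Big],\qquad\varphi(s)=e^{-s}-1+s\geq0 .
\end{equation}
The function $2\varphi-s(1-e^{-s})=s-2+(2+s)e^{-s}$ vanishes at $s=0$, and its derivative $1-(1+s)e^{-s}$ is non-negative. Hence $s(1-e^{-s})\leq2\varphi$, and the bracket is at least $12\eta(1-10\eta)\varphi\geq0$.

\emph{The second bracket.} Since $15-87\eta\geq4(2-14\eta)$, it is at least $(2-14\eta)\,x^2(2+x)^2$. Dividing Eq.~\eqref{expand} by $3D$,
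\begin{equation}
K_{nl}\geq\frac{b_n\,x^2}{(1+x)^4}.
\label{Kbound}
\end{equation}
For $l\geq1$ we have $B_{nl}=b_n$. This proves Eq.~\eqref{lower}, and Eq.~\eqref{positive} follows because $\kappa>1$.

\emph{The case $l=0$.} We must also cover the extra term $4x^2/[n^3(\kappa+x)^4]$ in $W_{n0}$.
\begin{itemize}
\item For $x\leq1$ we have $\kappa+x\geq2(1+x)$. The right hand side of Eq.~\eqref{lower} is then at least $15b_nx^2/(\kappa+x)^4$. This suffices, since $b_n\geq3/8$ and $4/n^3\leq1/16$.
\item For $x\geq1$ we keep in addition the $k=n-1$ term of Eq.~\eqref{Ynl}, which was not used above. It adds to the right hand side of Eq.~\eqref{Kbound} the amount
\begin{equation}
\frac{4}{n^3x^2}\Big(1+\frac{2}{nx}\Big)^{-2n}\geq\frac{4\,e^{-4/x}}{n^3x^2}\geq\frac{4x^2}{n^3(2+x)^4},
\end{equation}
where we used $e^{1/x}\leq1+2/x$. This suffices because $\kappa>2$.
\end{itemize}
This completes the proof of Eq.~\eqref{positive}.

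\end{document}
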